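\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

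\begin{document}

\title[Hopf-Galois structures and Noether's theorem]
{Hopf-Galois structures on tame extensions\\
and freeness of rings of integers:\\
the scope of Noether's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11R33 11S23 12F10 16T05 20B35}
\keywords{Hopf-Galois structures, associated order, tame ramification,
Noether's theorem, holomorph, regular subgroups}

\begin{abstract}
By Noether's theorem, the ring of integers of a tame Galois extension
is locally free over the integral group ring.

We show that the corresponding statement for an arbitrary Hopf-Galois
structure is false, both for $p$-adic fields and for number fields. We
give a necessary and sufficient condition for it to hold, valid for
every tame extension, normal or not, and every Hopf-Galois structure.
At primes not dividing the degree, it is an interlacing condition on
the eigenvalues of two matrices.

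For totally and tamely ramified extensions we list the structures in
which the ring of integers is free over its associated order. In odd
degree they are exactly the commutative ones.

We also prove that Noether's theorem holds in all Hopf-Galois
structures on all tame Galois extensions of number fields of degree $n$
if and only if all groups of order $n$ are abelian, or $n\in\{8,16\}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The general problem, and the known cases}

Let $L/K$ be a finite extension of number fields or of $p$-adic fields,
and let $H$ be a Hopf algebra giving a Hopf-Galois structure on it. The
only order of $H$ over which the ring of integers $\cO_L$ can be locally
free is its \emph{associated order}
\[
 \fA=\{h\in H: h\cO_L\subseteq\cO_L\}.
\]
We say that $\cO_L$ is \emph{free at} a prime $\fp$ of $K$ if its
completion at $\fp$ is free over that of $\fA$.

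Deciding when this happens is one of the main reasons for classifying
Hopf-Galois structures; see~\cite{Childs}. Byott~\cite{By97,By02} showed
that for a wildly ramified extension the answer depends on the
structure. Campedel, Caranti and Del Corso~\cite{CCD} give this
phenomenon as a motivation for their enumeration of the structures on
Galois extensions of degree $p^2q$.

For tame extensions the model is the theorem of Noether~\cite{Noether}:
if $L/K$ is Galois and tame at $\fp$, and $H$ is the group algebra, then
$\cO_L$ is free at $\fp$. The problem of extending this to all
Hopf-Galois structures was taken up by Truman, who obtained a positive
answer in the following cases:
\begin{enumerate}
\item unramified extensions of $p$-adic fields, with $H$
 arbitrary~\cite{Tr11};
\item the canonical nonclassical structure on a tame Galois
 extension~\cite{Tr16};
\item $H$ commutative, and $L/K$ a tame Galois or almost classically
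 Galois extension of $p$-adic fields, or a tame abelian extension of
 number fields~\cite{Tr18}, following~\cite{Tr11,Tr13}.
\end{enumerate}
As far as we know, the general case has remained open, and no tame
counterexample has been recorded. In this paper we show that the
general statement is false, and we determine when it holds.

\subsection{The methods}\label{ss:methods}

Let $E$ be the Galois closure of $L/K$, let $\Gamma=\Gal(E/K)$, and let
$X$ be the set of $K$-embeddings of $L$ in $E$. By Greither and
Pareigis~\cite{GP}, a Hopf-Galois structure is given by a regular
permutation group $N$ on $X$ normalised by $\Gamma$, called its
\emph{type}. One has
\[
 H=E[N]^\Gamma,\qquad L=E[X]^\Gamma,
\]
where $E[X]$ is the algebra of functions $X\to E$, regarded as a
permutation module. As in Byott's translation~\cite{By96}, we identify
$X$ with $N$, acting on itself on the left. Then $\Gamma$ becomes a
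transitive subgroup of the holomorph $\Hol(N)$.

Suppose that $L/K$ is tame at a prime $\fp$ above $p$. Fix a prime of
$E$ above $\fp$, with uniformiser $\varpi$, and let $k$ be an algebraic
closure of its residue field. The inertia group is generated by an
element $\sigma\in\Hol(N)$ of order $e$ prime to $p$, and the residue
$\zeta\in k$ of $\sigma(\varpi)/\varpi$ is a primitive $e$-th root of
unity. We write
\[
 \sigma(x)=\gamma(x)\,\sigma(1)\quad(x\in N),\qquad\gamma\in\Aut(N).
\]
When $L/K$ is Galois, $\gamma$ is a value of the gamma function used
in~\cite{CCD}.

Our method is to compare two gradings of $k[N]$ by $\frac1e\Z/\Z$. We
write $A$ for $k[N]$ as an algebra, and $M$ for $k[N]$ as a left
$A$-module, and we put
\[
 A_r=\{u\in A:\gamma(u)=\zeta^{-er}u\},\qquad
 M_r=\{w\in M:\sigma(w)=\zeta^{-er}w\}.
\]
Then $A_rM_s\subseteq M_{r+s}$. Degrees will always be represented by
elements of $\frac1e\Z$.

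\begin{definition}
A \emph{frame} for $(N,\sigma)$ consists of orthogonal idempotents
$\eps_\delta\in A_0$ with sum $1$, possibly zero, and elements
$w_\delta\in\eps_\delta M_\delta$, indexed by $0\le\delta<1$, such that
\begin{enumerate}[(F1)]
\item the $w_\delta$ generate the $A$-module $M$;
\item $A_{-t}\,\eps_\delta\,M_s=0$ whenever $0\le s<t\le\delta$.
\end{enumerate}
\end{definition}

When $p\nmid|N|$, frames can be described by eigenvalues. Let $\rho$ be
an irreducible complex representation of $N$, and let $\mu\ge1$ be
minimal with $\rho\circ\gamma^\mu\cong\rho$. By Schur's lemma there are
matrices $a_\rho,b_\rho$ of finite order, unique up to a common scalar,
such that
\begin{equation}\label{eq:ab}
 \rho(\sigma^\mu(x))=a_\rho\,\rho(x)\,b_\rho^{-1}\qquad(x\in N).
\end{equation}

\begin{definition}
List the eigenvalues of $a_\rho$ and $b_\rho$, with multiplicities,
anticlockwise around the unit circle, putting those of $b_\rho$ first
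in case of a tie. This gives a cyclic word in the letters $a,b$. A
\emph{run} is a maximal string of equal letters. We call $\rho$
\emph{balanced} if every run of $b$'s has the same length as the run
of $a$'s following it. We call $(N,\sigma)$ \emph{balanced} if all
irreducible representations of $N$ are.
\end{definition}

Diagonalising tame inertia by means of a root of a uniformiser is a
classical device of Galois module theory~\cite{Fr}. Words whose runs all
have length one occur in the interlacing criterion of Beukers and
Heckman~\cite{BH} for hypergeometric groups, although we do not use
their results.

\subsection{Hopf-Galois structures on tame extensions}

The first theorem covers all tame extensions and all Hopf-Galois
structures. It reduces freeness to a question about the algebra $k[N]$.
In particular, the absolute ramification of $K$ plays no role.

\begin{theorem}\label{th:frame}
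Let $L/K$ be tame at $\fp$, with a Hopf-Galois structure of type $N$.
Then $\cO_L$ is free at $\fp$ if and only if $(N,\sigma)$ has a frame.
\end{theorem}

\begin{theorem}\label{th:balanced}
Suppose in addition that $p\nmid[L:K]$. Then $\cO_L$ is free at $\fp$ if
and only if $(N,\sigma)$ is balanced.
\end{theorem}

For totally ramified extensions we solve this condition completely. We
write $\cC_n$ for a cyclic group of order $n$.

\begin{theorem}\label{th:total}
Let $L/K$ be a totally and tamely ramified extension of $p$-adic
fields, with a Hopf-Galois structure of type $N$. Then $\cO_L$ is free
over its associated order if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $N$ has a cyclic subgroup of index at most $2$.
\item $N\cong\cC_{\ell^s}\rtimes\cC_{\ell-1}$ with faithful action, for
 a prime $\ell\ge5$ and some $s\ge1$, and the inertia group maps onto
 $\Out(N)\cong\cC_{\ell^{s-1}}$.
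\end{enumerate}
\end{theorem}

In odd degree only cyclic groups remain, and we obtain a converse to
Truman's theorem.

\begin{corollary}\label{cor:odd}
Let $L/K$ be a totally and tamely ramified extension of $p$-adic fields
of odd degree. Then $\cO_L$ is free over its associated order in $H$ if
and only if $H$ is commutative.
\end{corollary}

For instance, let $L/K$ moreover be cyclic of degree $\ell^2q$, where
$\ell,q$ are odd primes and $q\mid\ell-1$. By~\cite{CCD} it has
$\ell(2q-1)$ Hopf-Galois structures, $\ell$ of them of cyclic type.
Noether's theorem fails in each of the other $2\ell(q-1)$.

Our last theorem gives the degrees in which no failure can occur.

\begin{theorem}\label{th:degrees}
For a positive integer $n$ the following are equivalent.
\begin{enumerate}
\item For every tame Galois extension $L/K$ of number fields of degree
 $n$, and every Hopf-Galois structure on it, $\cO_L$ is locally free
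 over its associated order.
\item Every group of order $n$ is abelian, or $n\in\{8,16\}$.
\end{enumerate}
\end{theorem}

Theorems~\ref{th:frame} and~\ref{th:balanced} are proved in
Section~\ref{sec:grading}. There we also give explicit counterexamples,
of degree $21$ over $\Q_{43}$ and of degree $6$ over $\Q$.
Section~\ref{sec:groups} describes the types that occur for totally
ramified extensions. Theorem~\ref{th:total} is proved in
Section~\ref{sec:total}, and Theorem~\ref{th:degrees} in
Section~\ref{sec:global}.

Throughout, $\ee(x)=\exp(2\pi i x)$.

\section{The inertial grading}\label{sec:grading}

\subsection{Describing the associated order}

Let $K'$ be the completion of the maximal unramified extension of
$K_\fp$. Write $\cO$ for its valuation ring and, in this section, $\pi$
for a uniformiser. A bar denotes reduction modulo $\pi$.

The ring $\cO_L\otimes\cO$ is the maximal order of $L\otimes K'$, and by
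flatness its associated order is $\fA\otimes\cO$. Freeness at $\fp$ can
be tested modulo $\fp$, by Nakayama's lemma, and there it is unaffected
by extension of the residue field, by the Noether-Deuring theorem. So
we may extend scalars to $K'$. We do this without changing the notation
for $L$, $H$, $\cO_L$ and $\fA$.

Now $L$ is split by $E=K'(\pi^{1/e})$, and
$\sigma(\pi^r)=\zeta^{er}\pi^r$, where $\zeta$ has been lifted to a root
of unity in $\cO$. Let $\cA$ and $\cM$ be $\cO[N]$, graded by $\gamma$
and by $\sigma$ respectively, as in Subsection~\ref{ss:methods}. Taking
invariants in $E[N]$ and in $\cO_E[X]$ gives
\begin{equation}\label{eq:model}
 H=\bigoplus_{0\le r<1}\pi^rK'\cA_r,\qquad
 \cO_L=\bigoplus_{0\le s<1}\pi^s\cM_s.
\end{equation}
These formulas make sense for any $\sigma\in\Hol(N)$ of order prime to
$p$, and the proofs below use nothing else about $L/K$.

Both $H$ and $\cO_L$ are graded by $C=\frac1e\Z/\Z$, and therefore so is
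$\fA$.

\begin{lemma}\label{lem:order}
Let $r\in\frac1e\Z$, and let $u\in\cA_r$ with $\bar u\ne0$. Then
$\pi^ru\in\fA$ if and only if $r>-1$ and $\bar uM_s=0$ for $0\le s<-r$.
In particular, the part of $\fA$ of degree zero is $\cA_0$.
\end{lemma}

\begin{proof}
The condition for $\pi^ru\in\fA$ is that $\pi^{r+s}u\cM_s$ have integral
coefficients for $0\le s<1$. When $r+s<0$ this requires $\bar uM_s=0$.
As $M$ is faithful, it follows that $r>-1$. Conversely, if $r>-1$ then
$r+s>-1$, so that $\bar uM_s=0$ is also sufficient.
\end{proof}

\subsection{Proof of Theorem~\ref{th:frame}}

Suppose first that there is a frame. Lift the $\eps_\delta$ to
orthogonal idempotents of $\cA_0$ with sum $1$, lift $w_\delta$ to
$\eps_\delta\cM_\delta$, and put
\[
 \theta=\sum_\delta\pi^\delta w_\delta\in\cO_L.
\]
By (F1) and Nakayama's lemma, $\cO_L$ is spanned by the elements
\[
 \pi^suw_\delta=(\pi^{s-\delta}u)\,\theta,\qquad
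 0\le s<1,\quad u\in\cA_{s-\delta}\eps_\delta.
\]
If $s\ge\delta$ or $\bar u=0$, then clearly $\pi^{s-\delta}u\in\fA$.
Otherwise the same follows from Lemma~\ref{lem:order} and (F2), with
$t=\delta-s$. Thus $\cO_L=\fA\theta$, and this module is free since it
has the same rank as $\fA$.

Suppose conversely that $\cO_L\cong\fA$. We construct a frame in four
steps.

\subsubsection*{Homogeneous generators}
Write $1=\sum_i\eps_i$, with primitive orthogonal idempotents of
$\cA_0$. The graded lattices $\fA\eps_i$ are indecomposable, because the
rings $\eps_i\cA_0\eps_i$ are local. The Krull-Schmidt theorem holds for
graded $\fA$-lattices, as $\cO$ is complete.

If $P$ is a graded lattice, the direct sum of its $e$ shifts depends
only on the underlying module. Indeed it is isomorphic to
$P\otimes\cO[C]$, graded by the second factor, where $h\in\fA$ of degree
$r$ acts as $h\otimes r$. Hence the indecomposable graded summands of
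$\cO_L$ and of $\fA$ agree up to shifts. So there are elements
\[
 \theta_i=\pi^{\delta_i}w_i,\qquad 0\le\delta_i<1,\quad
 w_i\in\eps_i\cM_{\delta_i},
\]
for which the map
\begin{equation}\label{eq:basis}
 \bigoplus_i\fA\eps_i\to\cO_L,\qquad (h_i)\mapsto\sum_ih_i\theta_i
\end{equation}
is an isomorphism. In particular $\theta_i\notin\pi\cO_L$, so that
$\bar w_i\ne0$. Define
\[
 \Phi:\cA\to\cM,\qquad u\mapsto u\sum_iw_i,
\]
and let $Y$ be its cokernel.

\subsubsection*{The cokernel is a projective $k[N]$-module}
Let $w\in\cM_s$, with $0\le s<1$. By~\eqref{eq:basis} and
Lemma~\ref{lem:order} we can write
$\pi^sw=\sum_i\pi^{r_i}u_i\theta_i$, where $u_i\in\cA\eps_i$, $r_i>-1$,
and $r_i+\delta_i-s\in\Z$. These integers exceed $-2$, so
$\pi w\in\Phi(\cA)$. Thus $\pi Y=0$, and $\Phi$ is injective by
comparison of ranks.

We now use a standard argument on cohomologically trivial modules
(compare~\cite[Chapter~IX]{Serre}). Let $P$ be a Sylow $p$-subgroup of
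$N$. On $P$-coinvariants, $\Phi$ induces a map of lattices of equal rank
with torsion cokernel, which is therefore injective. As $H_1(P,\cM)=0$,
we get
\[
 \operatorname{Tor}_1^{k[P]}(k,Y)=H_1(P,Y)=0.
\]
So $Y$ is free over the local ring $k[P]$, and hence projective over
$k[N]$. It follows that the image of $\bar\Phi:A\to M$ is projective,
and that $J=\ker\bar\Phi$ is a direct summand of $A$.

\subsubsection*{Condition (F1)}
Regrade the module $A=\bigoplus_iA\bar\eps_i$ by placing $\bar\eps_i$ in
degree $\delta_i$. Then $J$ is a graded submodule. Let $\sum_i\bar u_i\in J$
have degree $s$, where $0\le s<1$ and $u_i\in\cA_{s-\delta_i}\eps_i$. Then
\[
 \sum_i(\pi^{s-1-\delta_i}u_i)\,\theta_i=\pi^{s-1}\sum_iu_iw_i\in\cO_L.
\]
By~\eqref{eq:basis}, each term $\pi^{s-1}u_iw_i$ lies in $\cO_L$. Since
$s-1<0$, this gives $\bar u_i\bar w_i=0$ for all $i$. Therefore
$J=\bigoplus_iJ_i$, where $J_i=J\cap A\bar\eps_i$.

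Each $J_i$ is a graded submodule and a direct summand of $A\bar\eps_i$.
The component of degree zero of a projection onto $J_i$ is again a
projection, so $J_i$ is a graded summand. But $A\bar\eps_i$ is
indecomposable as a graded module, and $\bar\eps_i\notin J_i$. Hence
$J=0$, and $\bar\Phi$ is bijective.

\subsubsection*{Condition (F2)}
Let $0<t\le\delta_i$ and $u\in\cA_{-t}\eps_i$. Then
$\pi^{-t}u\theta_i=\pi^{\delta_i-t}uw_i$ lies in $\cO_L$, so
$\pi^{-t}u\in\fA$ by~\eqref{eq:basis}. Lemma~\ref{lem:order} gives
$\bar uM_s=0$ for $0\le s<t$.

Adding up the $\bar\eps_i$, and the $\bar w_i$, with a common value of
$\delta_i$, we obtain a frame. \qed

\begin{remark}
In the classical structure $\gamma=1$, so $A=A_0$ and (F2) is vacuous.
Here $\sigma$ is right multiplication by an element of $N$. The
idempotents of the cyclic group generated by this element serve both as
the $\eps_\delta$ and as the $w_\delta$. This recovers Noether's theorem.
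\end{remark}

\begin{lemma}\label{lem:product}
Let $N_0$ be a finite group. If $(N\times N_0,\sigma\times1)$ has a
frame, then so has $(N,\sigma)$.
\end{lemma}

\begin{proof}
Passing to the product replaces the lattice $\cO_L$ of~\eqref{eq:model}
by $\cO_L\otimes\cO[N_0]$, whose associated order is
$\fA\otimes\cO[N_0]$. If the former is free over the latter, then
$\cO_L^{|N_0|}\cong\fA^{|N_0|}$ over $\fA$. By Krull-Schmidt,
$\cO_L\cong\fA$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:balanced}}

Identify an algebraic closure of $K'$ with $\C$ in such a way that
$\zeta=\ee(-1/e)$. Then degree $r$ corresponds to the eigenvalue
$\ee(r)$. Since $p\nmid|N|$, the ring $\cO[N]$ is a product of matrix
rings over $\cO$, one for each irreducible $\rho$. We may take $a_\rho$
and $b_\rho$ with entries in $\cO$ and of order dividing $e$, so that
distinct eigenvalues remain distinct in $k$.

The automorphism $\gamma$ permutes the blocks of $A$, and a frame exists
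if and only if one exists on the sum of the blocks in each orbit. We
restrict to the orbit of $\rho$, of length $\mu$.

Let $A'$ and $M'$ be the $\rho$-blocks of $A$ and $M$, graded by the
eigenvalues of $\gamma^\mu$ and $\sigma^\mu$. Projection to these blocks
gives bijections
\[
 A_r\to A'_{\mu r},\qquad M_r\to M'_{\mu r},
\]
which are compatible with products. In a frame, $\sum w_\delta$ is a
free generator, so $\eps_\delta\ne0$ implies $w_\delta\ne0$. This forces
$\delta<1/\mu$: otherwise (F2) fails for $t=1/\mu$ and for the
$s\in[0,1/\mu)$ congruent to $\delta$ modulo $1/\mu$. Moreover the
submodule generated by the $w_\delta$ is $\sigma$-stable, so (F1) can be
tested in $M'$. Thus $\delta\mapsto\mu\delta$ identifies frames on the
orbit with frames for $(A',M')$.

Now $A'$ and $M'$ are full matrix spaces, graded by
$u\mapsto a_\rho ua_\rho^{-1}$ and $w\mapsto a_\rho wb_\rho^{-1}$. Split
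the idempotents of a frame into idempotents $\eps_i$ of rank one and
degree zero. This amounts to choosing a basis of eigenvectors of
$a_\rho$, with eigenvalues $\ee(\alpha_i)$. A nonzero homogeneous element
$w_i\in\eps_iM'$ has a single nonzero row. This row is an eigenvector of
$b_\rho$, with eigenvalue $\ee(\beta_i)$ say, and the degree $\delta_i$
of $w_i$ is the fractional part of $\alpha_i-\beta_i$. Condition (F1)
says that these rows form a basis. So the data satisfying (F1) give
bijections between the eigenvalues of $a_\rho$ and those of $b_\rho$,
and every bijection arises.

Since $\eps_i$ has rank one, $A'_{-t}\eps_iM'_s\ne0$ precisely when
$\ee(\alpha_i-t)$ is an eigenvalue of $a_\rho$ and $\ee(\alpha_i-s)$ is
an eigenvalue of $b_\rho$. Hence (F2) says that, on the closed
anticlockwise arc from $\ee(\beta_i)$ to $\ee(\alpha_i)$, no eigenvalue
of $a_\rho$ strictly precedes one of $b_\rho$. Equivalently, $\alpha_i$
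belongs to the run of $a$'s which follows the run containing $\beta_i$.
A bijection with this property exists if and only if $\rho$ is balanced.
\qed

\begin{remark}\label{rem:two}
Representations of degree at most $2$ are always balanced, as the only
possible words are $ba$, $baba$ and $bbaa$.
\end{remark}

\subsection{An application: a Kummer extension of degree $21$}

Let $K=\Q_{43}$ and $L=K(43^{1/21})$, a tame cyclic extension. Let
$N=\cC_7\rtimes\cC_3$ be nonabelian, and let $f_1,f_2\in N$ have orders
$7$ and $3$. Then $\sigma(x)=f_1xf_2^{-1}$ is a $21$-cycle in $\Hol(N)$,
so it defines a Hopf-Galois structure of type $N$ on $L/K$.

For one of the two irreducible representations of degree $3$, the
eigenvalues of $a_\rho$ and $b_\rho$ are given by
\[
 \alpha=\tfrac37,\tfrac57,\tfrac67,\qquad \beta=0,\tfrac13,\tfrac23.
\]
The word is $bbabaa$, which is not balanced. So $\cO_L$ is not free over
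its associated order.

This can also be read off directly from~\eqref{eq:model}. After
rescaling rows and columns, the $\rho$-blocks of $\cO_L$ and of $\fA$ are
\[
 \begin{pmatrix}\cO&\cO&\pi\cO\\ \cO&\cO&\cO\\ \cO&\cO&\cO\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}\cO&\pi\cO&\pi\cO\\ \cO&\cO&\cO\\ \cO&\cO&\cO\end{pmatrix}.
\]
Two non-isomorphic indecomposable lattices occur as columns, with
multiplicities $2,1$ on the left and $1,2$ on the right.

\subsection{An application: commutative Hopf algebras}

The next result contains the statements on $\cO_L$ quoted above
from~\cite{Tr18}. It applies to every tame extension of $p$-adic fields,
whether or not it is almost classically Galois.

\begin{proposition}\label{prop:comm}
If $N$ is abelian and $\langle\sigma\rangle$ is normal in $\Gamma$, then
$\cO_L$ is free at $\fp$.
\end{proposition}

\begin{proof}
Write $N=P\times N_0$, where $P$ is the Sylow $p$-subgroup. Then
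$\Hol(N)=\Hol(P)\times\Hol(N_0)$, and we write
$\sigma=(\sigma_P,\sigma_0)$. As $H^1(\langle\sigma\rangle,P)=0$, the
map $\sigma_P$ has a fixed point. The set of its fixed points is stable
under the transitive group $\Gamma$, so $\sigma_P=1$.

The pair $(N_0,\sigma_0)$ has a frame, by Remark~\ref{rem:two}. It is
also a frame for $k[N]=k[P]\otimes k[N_0]$, since $k[P]$ has degree zero
in both gradings.
\end{proof}

For number fields the normality hypothesis cannot be dropped.

\begin{proposition}\label{prop:commfail}
Let $\xi\in\F_{p^i}^\times$ have prime order $q$. Let
$N=\F_{p^i}\times\Z/q\Z$ and $\sigma(x,j)=(\xi x,j+1)$. Then $\sigma$
lies in a regular subgroup of $\Hol(N)$, and $(N,\sigma)$ has no frame
in characteristic $p$.
\end{proposition}

\begin{proof}
The translations by $P=\F_{p^i}$, together with $\sigma$, generate a
regular subgroup.

The algebra $A$ is a product of $q$ copies of the local ring $k[P]$, one
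for each character of $\Z/q\Z$. The corresponding summands of $M$ are
free over $k[P]$, on homogeneous generators of degrees
$0,\frac1q,\dots,1-\frac1q$. By (F1), the $\eps_\delta$ of a frame have
to be the corresponding block idempotents. Take $\delta=1-\frac1q$.

Since $\gamma$ acts nontrivially on $P$, we have $k[P]_{-t}\ne0$ for
some $0<t\le\delta$. The coefficient of the identity in a product is a
nondegenerate $\gamma$-invariant form on $k[P]$. Hence
$k[P]_{-t}\,k[P]_t\ne0$. So $A_{-t}\eps_\delta M_s\ne0$ for
$s=t-\frac1q$, against (F2).
\end{proof}

For example, let $L$ be the splitting field over $\Q$ of $x^3-x^2+2x+1$.
This polynomial has discriminant $-87$, so $L/\Q$ is tame with group
$S_3$, and the inertia groups at $3$ have order $2$. In a structure of
type $\cC_6$, an involution of $S_3$ acts as a reflection on $\cC_3$ and
as the nontrivial translation on $\cC_2$. So $\cO_L$ is not free at $3$
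in any structure of this type, although the Hopf algebra is commutative.

\section{The groups whose holomorph contains a full cycle}
\label{sec:groups}

In this section and the next, $\sigma\in\Hol(N)$ is a cycle of length
$n=|N|$. This is the situation of Theorem~\ref{th:total}, where also
$p\nmid n$. Our task is therefore to find the balanced pairs.

By a \emph{characteristic quotient} of $N$ we mean a quotient by a
characteristic subgroup. On such a quotient $\sigma$ induces a full
cycle, and the resulting pair is balanced if $(N,\sigma)$ is.

\begin{lemma}\label{lem:equal}
If $\rho$ is nontrivial, then $a_\rho$ and $b_\rho$ have no common
eigenvalue. The pair $(N,\sigma)$ is balanced if and only if, for each
nontrivial irreducible $\rho$, all runs in the word of $\rho$ have the
same length.
\end{lemma}

\begin{proof}
Each $n$-th root of unity is a simple eigenvalue of $\sigma$ on $\C[N]$,
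and the eigenvalue $1$ occurs in the trivial block. A common eigenvalue
of $a_\rho$ and $b_\rho$ would give a nonzero vector fixed by
$\sigma^\mu$ in the $\rho$-block. The sum of its $\mu$ translates would
be a second fixed vector of $\sigma$.

As there are no ties, the word of the complex conjugate of $\rho$ is the
reverse of the word of $\rho$. Both are balanced exactly when each run
of $b$'s has the same length as its two neighbours.
\end{proof}

In particular, we may now interchange $a_\rho$ and $b_\rho$ at will.

\begin{lemma}\label{lem:gaps}
Suppose that the eigenvalues of $b_\rho$ are the $d$-th roots of unity,
and that those of $a_\rho$ are $\ee(\alpha_1),\dots,\ee(\alpha_d)$, with
$d\alpha_i\notin\Z$. Put $j_i=\lfloor d\alpha_i\rfloor$. If all runs
have length $r$, then $r\mid d$, and the $j_i$ cover a coset of
$r\Z/d\Z$ exactly $r$ times. Consequently
\begin{enumerate}
\item $2\sum_ij_i\equiv0\pmod d$;
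\item $\sum_i\ee(j_i/d)=0$, unless all $j_i$ are congruent modulo $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $d$-th roots of unity cut the circle into $d$ arcs, and $j_i$ labels
the arc containing $\ee(\alpha_i)$. By hypothesis, every $r$-th arc
contains $r$ eigenvalues of $a_\rho$, and the others contain none. Thus
$\sum j_i\equiv d(d-r)/2\pmod d$, and both consequences follow.
\end{proof}

The possible types were determined by Tsang. We need the following part
of her classification.

\begin{theorem}[\cite{Tsang}]\label{th:tsang}
If $\Hol(N)$ has a cyclic regular subgroup, then $N=N_0\rtimes P$, where
$N_0$ has odd order and cyclic Sylow subgroups, and $P$ is a $2$-group
which either is cyclic, or has a cyclic subgroup of index $2$
centralising $N_0$.
\end{theorem}

The following groups will appear as quotients. Let $m>1$ be odd, and let
$\Delta\le(\Z/m\Z)^\times$ be cyclic, of order $d$ prime to $m$. Assume
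that for each prime $\ell\mid m$ the image of $\Delta$ modulo $\ell$ has
order $d(\ell)>1$. Let
\[
 N(m,\Delta)=\{z\mapsto hz+c: h\in\Delta,\ c\in\Z/m\Z\}\le\Hol(\Z/m\Z).
\]
We call $h$ the \emph{multiplier} of the map $z\mapsto hz+c$. If $h$
generates $\Delta$, then $h-1$ is a unit. Hence such a map has a fixed
point and has order $d$, and the elements of $\Delta$ have sum zero.

For $g\in\Z/m\Z$, let $\rho_g$ be the representation induced from the
character $c\mapsto\ee(gc/m)$ of the translation subgroup. It is
monomial, with coordinate lines indexed by $\Delta$, and it is
irreducible when the $gh$, for $h\in\Delta$, are distinct. Translation
by $c$ has eigenvalues $\ee(ghc/m)$. An element whose multiplier
generates $\Delta$ has the $d$-th roots of unity as its eigenvalues.

\begin{lemma}\label{lem:shape}
Let $N=N(m,\Delta)$. Then $\sigma(x)=f_1xf_2^{-1}$ for some
$f_1,f_2\in\Hol(\Z/m\Z)$, with multipliers $h_1,h_2$, such that
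\begin{enumerate}
\item $h_1h_2^{-1}$ generates $\Delta$;
\item modulo each prime $\ell\mid m$, one of $f_1,f_2$ is a nontrivial
 translation;
\item $\rho_g\circ\gamma\cong\rho_{gh_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The translations form the derived subgroup of $N$, and its complements
are conjugate. So, after composing with a conjugation in
$\Hol(\Z/m\Z)$, an automorphism of $N$ fixes all translations and
preserves $\Delta$. It is then trivial, because $\Delta$ acts
faithfully. Thus $\Aut(N)=\Hol(\Z/m\Z)$, and $\gamma$ is conjugation by
some $f_1$. This gives the form of $\sigma$, and (3).

On the quotient $\Delta$, the cycle $\sigma$ induces multiplication by
$h_1h_2^{-1}$, whence (1). On the reduction of $N$ modulo $\ell$ it has
order divisible by $\ell$. So one of the $f_i$ has order divisible by
$\ell$ in $\Hol(\Z/\ell\Z)$, whence (2).
\end{proof}

\section{Proof of Theorem~\ref{th:total}}\label{sec:total}

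We treat three families of groups, and then reduce the general case to
them. In this section $\pi$ has its usual meaning.

\subsection{A cotangent estimate}

\begin{lemma}\label{lem:cot}
Let $N=N(m,\Delta)$ with $d\ge3$, and suppose that $f_1$ is a
translation of order $m$. Assume that either
\begin{enumerate}[(a)]
\item $m$ is a power of a prime $\ell$, and $m\ne d+1$; or
\item $m=\ell q$ for distinct primes $\ell,q$, with $d=d(\ell)=\ell-1$
 and $d(q)=2$.
\end{enumerate}
Then $(N,\sigma)$ is not balanced.
\end{lemma}

\begin{proof}
Suppose that it is. Put $m_0=1$ in case (a), and $m_0=q$ in case (b). In
both cases $m/m_0\equiv1\pmod d$, and so $m\ge2d+1$. Write $[y]$ for the
least non-negative residue of $y$ modulo $m$.

Let $g\in\Z/m\Z$ with $m_0g\ne0$. Both $f_1$ and $f_2$ lie in $N$, so
Lemma~\ref{lem:gaps} applies to a suitable irreducible representation,
with $\alpha_h=[gh]/m$ for $h\in\Delta$. The mean of the numbers
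$d\alpha_h$ is the integer $\sum_h\alpha_h$. They are not integers
themselves, so their integral parts, which lie in $\{0,\dots,d-1\}$, are
not all equal. Hence $\sum_h\ee(\lfloor d\alpha_h\rfloor/d)=0$.

Now $m\lfloor d\alpha_h\rfloor\equiv-[dgh]\pmod d$. Replacing $g$ by
$d^{-1}g$ and taking Galois conjugates, we find that for every primitive
$d$-th root of unity $\omega$
\[
 F(g):=\sum_{h\in\Delta}\omega^{[gh]}=0\qquad\text{whenever }m_0g\ne0.
\]
Therefore the Fourier transform
\[
 \sum_{g\in\Z/m\Z}F(g)\,\ee(gy/m)
 =\sum_{h\in\Delta}\frac{1-\omega^m}{1-\omega\,\ee(hy/m)}
\]
depends only on $y$ modulo $m_0$.

Choose integers $j,y$ with $jm+dy=1$, and take $\omega=\ee(j/d)$. Let
$y_0$ be congruent to $y$ modulo $m_0$ and to $0$ modulo $m/m_0$. Since
$(1-\ee(x))^{-1}=\frac12+\frac i2\cot\pi x$, we obtain
\begin{equation}\label{eq:cot}
 \sum_{h\in\Delta}\cot\pi\Bigl(\frac jd+\frac{hy}m\Bigr)
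 =\sum_{h\in\Delta}\cot\pi\Bigl(\frac jd+\frac{hy_0}m\Bigr).
\end{equation}
We show that $dm/(2\pi)$ lies strictly between the two sides. We use
$0\le\cot x<1/x$ for $0<x\le\pi/2$.

In case (a) we have $j\equiv1\pmod d$, and the right side is
\[
 d\cot(\pi/d)<d^2/\pi<dm/(2\pi).
\]
In case (b) the right side involves two distinct angles modulo $\pi$,
each $d/2$ times. They have the form $\pi v/(dq)$, with
$v\equiv1\pmod d$ and $|v|\le dq/2$. So the right side is less than
\[
 \frac d2\cdot\frac{dq}\pi\Bigl(1+\frac1{d+1}\Bigr)
 <\frac{dq(d+1)}{2\pi}=\frac{dm}{2\pi}.
\]

On the left the angles are $\pi v_h/(dm)$, where
\[
 v_h\equiv1\pmod d,\qquad v_h\equiv h\pmod m,\qquad |v_h|<dm/2.
\]
The $v_h$ are distinct, and $v_1=1$. As $dm\ge21$, the term with $h=1$
exceeds $0.99\,dm/\pi$. It is thus enough to show that
\[
 S=\sum_{v_h<0}\frac1{|v_h|}<0.49.
\]
We have $S\le\sum_{i=1}^{d-1}1/(id-1)$. For $d=5$ this is less than
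$0.486$. For $d\ge6$ it is at most
$\frac1{d-1}\sum_{i=1}^{d-1}\frac1i<0.46$. For $d=3$ or $4$ the value
$v_h=1-d$ cannot occur: since $v_h^d\equiv1\pmod m$, it would give
$m\mid9$ or $m\mid80$ respectively, whereas $m\ge2d+1$ is prime to $d$.
So in these cases $S\le\frac15+\frac18$, or
$S\le\frac17+\frac1{11}+\frac1{15}$. This contradicts~\eqref{eq:cot}.
\end{proof}

\subsection{$N$ of the form $\cC_{\ell^s}\rtimes\cC_d$}

\begin{proposition}\label{prop:power}
Let $N=N(\ell^s,\Delta)$, with $\ell$ prime and $d\ge3$. Then
$(N,\sigma)$ is balanced if and only if $d=\ell-1$ and $\gamma$
generates $\Out(N)=(\Z/\ell^s\Z)^\times/\Delta$.
\end{proposition}

\begin{proof}
Since $h_1\equiv h_2$ modulo $\Delta$, we may assume by symmetry that
$f_1$ is a nontrivial translation modulo $\ell$.

Suppose the pair is balanced. Lemma~\ref{lem:cot}(a), applied to the
reduction modulo $\ell$, gives $d=\ell-1$. If $\gamma$ does not generate
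$\Out(N)$, then $s\ge2$ and $h_1\equiv1\pmod{\ell^2}$. The same lemma,
applied modulo $\ell^2$, excludes this.

Conversely, assume the two conditions. Every nonlinear irreducible
representation is a $\rho_g$ with $g\ne0$. Passing to a quotient, we may
assume that $g$ is a unit. The multiplier $h_1$ has order $\ell^{s-1}$,
and so $\mu=\ell^{s-1}$. Write $f_1(z)=h_1z+c$, where $c$ is a unit.
Then $f_1^\mu$ is the translation by $c(1+h_1+\dots+h_1^{\mu-1})$, which
has order $\ell$. The multiplier of $f_2^\mu$ generates $\Delta$. So the
eigenvalues of $a_\rho$ are the nontrivial $\ell$-th roots of unity, and
those of $b_\rho$ are the $(\ell-1)$-th roots of unity. They alternate,
because
\[
 \frac{i-1}{\ell-1}<\frac i\ell<\frac i{\ell-1}\qquad(0<i<\ell).\qedhere
\]
\end{proof}

In the next two subsections $\ell\ge5$ is a prime, and $d=\ell-1$. We
will use the fact that for every odd prime $q\ne\ell$ there is
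\begin{equation}\label{eq:eta}
 \eta\in\tfrac1q\Z\qquad\text{with}\qquad\frac1\ell<\eta<\frac d{2\ell}.
\end{equation}
Indeed $[\frac15,\frac25]$ contains a multiple of $1/q$, and the
endpoints in~\eqref{eq:eta} have denominator $\ell$.

\subsection{$N$ of the form $\cC_{\ell q}\rtimes\cC_{\ell-1}$}

\begin{proposition}\label{prop:twoprimes}
Let $N=N(\ell q,\Delta)$, where $q\ne\ell$ is prime,
$d=d(\ell)=\ell-1$ and $d(q)=2$. Then $(N,\sigma)$ is not balanced.
\end{proposition}

\begin{proof}
We may assume that $f_1$ is a nontrivial translation modulo $\ell$. If
it is one modulo $q$ as well, Lemma~\ref{lem:cot}(b) applies.

Otherwise, modulo $q$, the map $f_2$ is a nontrivial translation and
$h_1\equiv-1$. Then $h_1\notin\Delta$ and $h_1^2=1$. So $\mu=2$ for
$\rho=\rho_g$, where $g$ is any unit.

The map $f_1^2$ is a translation of order $\ell$. Hence $a_\rho$ has
eigenvalues $\ee(i/\ell)$, for $0<i<\ell$. The map $f_2^2$ is the product
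of two commuting elements of $N$. One is a translation of order $q$,
which acts by two inverse scalars on the coordinate lines indexed by the
two cosets of $\Delta^2$. The other has order $d/2$, and permutes the
lines in each coset cyclically. So the eigenvalues of $b_\rho$ are the
$(d/2)$-th roots of $\ee(\eta)$ and of $\ee(-\eta)$, for some nonzero
$\eta\in\frac1q\Z/\Z$. By varying $g$ we can take $\eta$ as
in~\eqref{eq:eta}.

Represent $\ee(x)$ by the number $dx/2$ modulo $d/2$. The following
eigenvalues are then consecutive:
\[
 -\frac d{2\ell}<-\eta<\eta<\frac d{2\ell}<1-\eta.
\]
They spell $abbab$. So there are runs of lengths $2$ and $1$, and
Lemma~\ref{lem:equal} applies.
\end{proof}

\subsection{$N$ a central extension of $\Hol(\cC_\ell)$}

\begin{proposition}\label{prop:central}
Suppose that $N$ has a central subgroup $Z$ of prime order $q\ne\ell$,
with $Q=N/Z\cong\Hol(\Z/\ell\Z)$. Then $(N,\sigma)$ is not balanced.
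\end{proposition}

\begin{proof}
The subgroup $Z$ is the centre of $N$, so it is characteristic. The
Sylow $\ell$-subgroup of $N$ is normal, with abelian quotient of order
$qd$. Let $\lambda$ be a linear character of $N$ which is nontrivial on
$Z$.

On the Sylow $q$-subgroup of this abelian quotient, $\sigma$ induces a
full cycle, so $\gamma$ induces an automorphism of $q$-power order.
Hence $\gamma$ is trivial on $Z$. It also fixes the linear characters of
$Q$, and $\lambda^q$ is one of them. Therefore
$\nu=(\lambda\circ\gamma)/\lambda$ is a character of
$Q/Q'=\F_\ell^\times$, and $\nu^q=1$.

On $Q$ we have $\sigma(x)=f_1xf_2^{-1}$, where $f_1$ is a nontrivial
translation and $f_2$ has order $d$; the opposite case is symmetric. Let
$\rho$ be the irreducible representation of $Q$ of degree $d$. Choose a
basis $(v_i)$, indexed by $\F_\ell^\times$, with
$\rho(f_1)v_i=\ee(i/\ell)v_i$. Let $Dv_i=\nu(i)^{-1}v_i$, so that
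$D\rho(x)D^{-1}=\nu(x)\rho(x)$. For the representation $\lambda\rho$,
equation~\eqref{eq:ab} holds with $\mu=1$ and
\[
 a=\rho(f_1)D,\qquad b=\lambda(\sigma(1))^{-1}\rho(f_2)D.
\]
The matrix $b$ permutes the coordinate lines cyclically. Its eigenvalues
are the $d$-th roots of
\[
 \ee(\eta)=\lambda(\sigma(1))^{-d}\prod_i\nu(i)^{-1},\qquad
 \eta\in\tfrac1q\Z,\quad 0\le\eta<1.
\]
If $\eta=0$, the eigenvalues of $\sigma$ on this block have order
dividing $\ell d$. This is impossible, since these simple eigenvalues
all occur in the blocks coming from $Q$. So $\eta\ne0$.

Suppose that $(N,\sigma)$ is balanced, and write $\nu(i)^{-1}=\ee(\nu_i)$.
After multiplying $a$ and $b$ by $\ee(-\eta/d)$, we can apply
Lemma~\ref{lem:gaps}, with
\[
 j_i=\Bigl\lfloor i-\frac i\ell-\eta\Bigr\rfloor+d\nu_i.
\]

\subsubsection*{The case $q$ odd}
Replacing $\lambda$ by a power multiplies $\eta$ by the exponent, so we
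may assume~\eqref{eq:eta}. For $1\le i\le d$, the integral part above is
$i-2$ for exactly $\lfloor\ell\eta\rfloor$ values of $i$, and $i-1$ for
the others. Also $\prod_i\nu(i)=\pm1$, so that $2\sum_i\nu_i\in\Z$. Hence
\[
 2\sum_ij_i\equiv-2\lfloor\ell\eta\rfloor\pmod d.
\]
As $0<\lfloor\ell\eta\rfloor<d/2$, this contradicts
Lemma~\ref{lem:gaps}(1).

\subsubsection*{The case $q=2$}
Here $\eta=\frac12$, and $\nu$ is trivial or is the Legendre symbol.
With the representatives $i=\pm1,\dots,\pm d/2$ we have
\[
 j_i+1\equiv
 \begin{cases} i&\text{if }\nu(i)=1,\\ i+d/2&\text{if }\nu(i)=-1\end{cases}
 \pmod d.
\]
Each class modulo $d/2$ is taken exactly twice, namely on the pair of
indices $\{d/2,-d/2\}$, or on a pair $\{i,i-d/2\}$ with $0<i<d/2$. So
the common length $r$ of the runs is $1$ or $2$.

If $r=2$, the two values in each pair agree modulo $d$. This gives
$\nu(-1)=1$ and $\nu(1)\ne\nu(1-d/2)$. So $\nu$ is the Legendre symbol,
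and $4\mid d$. But then a coset of $2\Z/d\Z$ does not cover all classes
modulo $d/2$, a contradiction.

If $r=1$, the two values in each pair differ modulo $d$. This gives
$\nu(-1)=-1$, so that $\nu$ is the Legendre symbol and
$\ell\equiv3\pmod4$. It also gives $\nu(i)=\nu(i-d/2)$, that is,
\[
 \nu(2i)=\nu(2i+1)\qquad(0<i<d/2).
\]
For $\ell=7$ this fails at $i=1$. For $\ell\ge11$, the case $i=4$ gives
$\nu(2)=1$. By induction $\nu$ is then trivial, again a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

In case (i) of Theorem~\ref{th:total}, all irreducible representations
have degree at most $2$, and Remark~\ref{rem:two} applies. In case (ii)
the pair is balanced by Proposition~\ref{prop:power}.

Conversely, let $(N,\sigma)$ be balanced, and write $N=N_0\rtimes P$ as
in Theorem~\ref{th:tsang}. Let $T=C_P(N_0)$, which is the largest normal
$2$-subgroup of $N$. All Sylow subgroups of $N/T$ are cyclic. By the
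standard structure theory of such groups, all normal subgroups of $N/T$
are characteristic, and
\[
 N/T=\cC_m\rtimes\cC_c,
\]
where $m$ is odd and prime to $c$. Moreover, for each prime $\ell\mid m$
the group $\cC_c$ acts on $\cC_\ell$ through a quotient of order
$d(\ell)>1$.

If $d(\ell)=2$ for all $\ell\mid m$, then $N_0$ is cyclic and
$|P:T|\le2$. So $N_0$ is centralised by a cyclic subgroup of index at
most $2$ in $P$, and (i) holds.

Otherwise let $\ell$ be the least prime with $d(\ell)\ge3$.
Proposition~\ref{prop:power}, applied to characteristic quotients, shows
that $d(q)\in\{2,q-1\}$ for every prime $q\mid m$. In particular
$d(\ell)=\ell-1$, and $\ell\ge5$.

If $c>\ell-1$, choose a prime $q$ dividing $c/(\ell-1)$. The
characteristic quotient $\cC_\ell\rtimes\cC_{q(\ell-1)}$ contradicts
Proposition~\ref{prop:central}. So $c=\ell-1$.

If $m$ has a prime divisor $q\ne\ell$, then $d(q)$ divides $\ell-1$, and
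the minimality of $\ell$ gives $d(q)=2$. The quotient
$\cC_{\ell q}\rtimes\cC_{\ell-1}$ contradicts
Proposition~\ref{prop:twoprimes}. So $m=\ell^s$.

Finally $T\ne P$, as $c$ is even, and hence $T$ is cyclic by
Theorem~\ref{th:tsang}. If $T\ne1$, factor out the subgroup of index $2$
of $T$, and the subgroup of index $\ell$ of the normal Sylow
$\ell$-subgroup of $N$. The quotient contradicts
Proposition~\ref{prop:central}, with $q=2$.

Thus $N=\cC_{\ell^s}\rtimes\cC_{\ell-1}$, and
Proposition~\ref{prop:power} gives (ii). This proves
Theorem~\ref{th:total}. Corollary~\ref{cor:odd} follows from it and from
Proposition~\ref{prop:comm}. \qed

\section{Number fields}\label{sec:global}

In this section we prove Theorem~\ref{th:degrees}. Besides
Proposition~\ref{prop:commfail}, we need examples of prime power order.

\begin{lemma}\label{lem:extraspecial}
Let $n=\ell^3$ for an odd prime $\ell$, or let $n=32$. There are a group
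$N$ of order $n$ and an element $\sigma$ of a regular subgroup of
$\Hol(N)$ such that $(N,\sigma)$ is not balanced.
\end{lemma}

\begin{proof}
Put $U=\F_\ell$ in the first case. In the second, put $\ell=2$ and
$U=\F_2^2$. Let $N$ consist of the operators
\[
 v_x\mapsto\ee(\varphi(x)/\ell)\,v_{x+y}
\]
on the space with basis $(v_x)_{x\in U}$, where $y\in U$ and
$\varphi:U\to\F_\ell$ is affine. This is an irreducible group of order
$n$.

Let $b$ be the diagonal matrix with entries $\ee(cx^2/\ell)$ in the
first case, where $c$ is a quadratic non-residue, and $(-1)^{x_1x_2}$ in
the second. It normalises $N$, and $b^\ell=1$. Let $S\in N$ be the shift
by the first basis vector of $U$, and put
\[
 a=Sb,\qquad \sigma(g)=agb^{-1}\quad(g\in N).
\]

Let $B\le N$ be the subgroup of index $\ell$ on which the first
coordinate of $y$ vanishes. It is normalised by $a$ and contains
$a^\ell$, and $\sigma$ permutes its cosets cyclically. Hence $\sigma$ and
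the left translations by $B$ generate a regular subgroup of $\Hol(N)$.

We claim that the given representation of $N$ is not balanced. In the
first case the eigenvalues of $a$ are the $\ell$-th roots of a scalar,
so each arc $\ee([j/\ell,(j+1)/\ell))$ contains exactly one. For $b$,
the eigenvalue $1$ is simple and $\ee(1/\ell)$ is not an eigenvalue. So
a run consisting of one $b$ is followed by at least two $a$'s. In the
second case $a$ has eigenvalues $1,i,-1,-i$, and $b$ has eigenvalues
$1,1,1,-1$. The word is $bbbaabaa$.
\end{proof}

The next lemma is a standard consequence of weak approximation.

\begin{lemma}\label{lem:realise}
Let $\Gamma$ be a finite group, and let $\sigma\in\Gamma$ have order $e$
prime to $p$. There is a tame Galois extension of number fields with
group $\Gamma$, in which $\langle\sigma\rangle$ is the inertia group of a
prime above $p$.
\end{lemma}

\begin{proof}
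Embed $\Gamma$ regularly in $S_n$. By weak approximation and Krasner's
lemma, there is a polynomial of degree $n$ over $\Q$ which defines the
algebra $\Q_p(p^{1/e})^{n/e}$ over $\Q_p$, and splits over $\Q_\ell$ for
all other primes $\ell\le n$. Prescribing factorisation types at
finitely many further primes, we can make its Galois group $S_n$.

Its splitting field $L$ is tame over $\Q$. An inertia group above $p$ is
generated by a product of $n/e$ disjoint $e$-cycles. This is the cycle
type of $\sigma$, so $\langle\sigma\rangle$ is one of these inertia
groups. Take $K=L^\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degrees}]
Assume (2). If all groups of order $n$ are abelian, then $N$ and
$\Gamma$ are, and Proposition~\ref{prop:comm} applies at every prime.
Let $n=8$ or $16$. At primes above $2$, tameness gives $\sigma=1$, and
$\eps_0=w_0=1$ is a frame. At the other primes Remark~\ref{rem:two}
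applies, since the irreducible representations of $N$ have degree at
most $2$.

Assume now that (2) fails. By Dickson's theorem~\cite{Dickson}, a
nonabelian group of order $n$ exists only if $n$ is divisible by the
cube of a prime, or by some $p^iq$, where $p,q$ are primes, $i\ge1$ and
$q\mid p^i-1$. An even $n$ with an odd prime divisor is of the second
kind. As $n\ne8,16$, it follows that $n$ has a divisor $n_1$ which is
such a $p^iq$, or the cube of an odd prime, or $32$. In the last two
cases choose any prime $p\nmid n$.

By Proposition~\ref{prop:commfail} and Lemma~\ref{lem:extraspecial},
there are a group $N_1$ of order $n_1$, a regular subgroup
$\Gamma_1\le\Hol(N_1)$, and an element $\sigma_1\in\Gamma_1$ of order
prime to $p$, such that $(N_1,\sigma_1)$ has no frame in characteristic
$p$. This holds for every choice of $\zeta$. Put
\[
 N=N_1\times\cC_{n/n_1},\qquad
 \Gamma=\Gamma_1\times\cC_{n/n_1},\qquad \sigma=\sigma_1\times1.
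\]
Then $\Gamma$ is regular in $\Hol(N)$, and by Lemma~\ref{lem:product}
the pair $(N,\sigma)$ has no frame.

Let $L/K$ be the extension given by Lemma~\ref{lem:realise}. The
embedding of $\Gamma$ in $\Hol(N)$ defines a Hopf-Galois structure of
type $N$ on it. By Theorem~\ref{th:frame}, $\cO_L$ fails to be free at a
prime above $p$ in this structure. So (1) fails.
\end{proof}

\end{document}
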